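\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal G_n}
\newcommand{\LL}{\mathcal L_n}
\newcommand{\D}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aff}{Aff}

\title{\bf Rationality of the fields of constants\\ of cyclotomic derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a field of characteristic zero, let $n\geqslant3$, and consider the
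derivations $d(x_j)=x_{j+1}$ and $\Delta(y_j)=y_j(y_{j+1}-y_j)$, $j\in\Z_n$.
Assuming that $k$ contains the $n$-th roots of unity, Moulin Ollagnier and
Nowicki showed that the field of constants of $\Delta$ is purely transcendental
over $k$ when $n$ is a prime power or a product of two primes. They asked
whether this holds for all $n$. We prove that it does, with no assumption on
roots of unity. The field is freely generated by $n-\varphi(n)$ homogeneous
functions with rational coefficients, one of each degree $j\leqslant n$ with
$j>0$ and $\gcd(j,n)>1$, the last being $y_0\cdots y_{n-1}$. The field of
constants of $d$ is also purely transcendental for all $n$ and $k$. Both results
come from a birational linearization of the torus whose characters are the
vanishing sums of $n$-th roots of unity with coefficient sum zero.
\end{abstract}

\section*{Introduction}

Fix an integer $n\geqslant3$ and a field $k$ of characteristic zero. Let
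$k(X)=k(x_0,\dots,x_{n-1})$ and $k(Y)=k(y_0,\dots,y_{n-1})$ be fields of
rational functions, with indices read in $\Z_n=\Z/n\Z$. The two
\emph{cyclotomic derivations} are the $k$-derivations given by
$$
d(x_j)=x_{j+1},\qquad \Delta(y_j)=y_j(y_{j+1}-y_j)\qquad(j\in\Z_n).
$$
Their kernels $k(X)^d$ and $k(Y)^\Delta$ are their \emph{fields of constants}.
The second one consists of the rational first integrals of a cyclic
Lotka--Volterra system, and it contains $v=y_0y_1\cdots y_{n-1}$.

The derivation $d$ is the case $s=1$ of the Jouanolou derivation
$x_j\mapsto x_{j+1}^s$, which for $s\geqslant2$ has no constants outside $k$
\cite{Zol}. The case $s=1$ was studied by Moulin Ollagnier and Nowicki
\cite{MN}, for fields $k$ containing the $n$-th roots of unity. They proved that
$k(X)^d$ is purely transcendental of degree $n-\varphi(n)$ over $k$
\cite[Theorem 2.9]{MN}, and that the polynomial constants of $\Delta$ form the
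ring $k[v]$ \cite[Theorem 4.2]{MN}. They also proved that $k(Y)^\Delta$ is
purely transcendental if $n$ is a prime power or a product of two primes
\cite[Theorems 5.6, 7.1, 7.5]{MN}. Their paper ends by asking whether this is
always so, and singles out $n=12$, $30$ and $105$. They returned to the subject
in \cite{MN2}. We have not been able to consult that text; as far as we know, it
removes the hypothesis on roots of unity from the theorem on $d$ for a special
class of integers $n$.

We answer the question for all $n$ and all $k$. Put
$$
J=\{j\in\Z;\ 0<j<n,\ \gcd(j,n)>1\},\qquad\text{so that}\quad |J|=n-\varphi(n)-1.
$$

\begin{main}
There exist homogeneous functions $f_j\in\Q(Y)$, $j\in J$, with $\deg f_j=j$,
such that for every field $k$ of characteristic zero the elements $v$ and $f_j$
are algebraically independent over $k$ and
$$
k(Y)^\Delta=k(v,\ f_j;\ j\in J).
$$
\end{main}

This is Theorem~\ref{thDelta}. We also prove that $k(X)^d$ is purely
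transcendental for all $n$ and $k$ (Theorem~\ref{thd}), and we write down the
generators for $n=12$ (Example~\ref{ex12}). Two natural strengthenings of the
Main Theorem are false. The generators can be completed to a system of free
generators of $k(Y)$ only when $n$ is prime (Theorem~\ref{thRel}). In positive
characteristic the field of constants need not be purely transcendental over
$k(v)$ (Theorem~\ref{thSwan}).

As in \cite[Theorem 6.1]{MN}, the problem for $\Delta$ is reduced to finding
free generators for the degree zero constants of $d$ that are eigenvectors of a
certain automorphism $\tau$. We obtain them by showing that a certain torus is
birational to its Lie algebra, equivariantly for the affine group of $\Z_n$
(Theorem~\ref{thLin}). This is the Cayley property of Lemire, Popov and
Reichstein \cite{LPR}.

Several tools in the proof are known. Splitting an extension of tori by a
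rational section is classical \cite{EM,Len}. Coprime degrees are exploited in
Klyachko's rationality theorem \cite{Kl,FG}, and in the recent work \cite{FHY}
on stable rationality of tensor products of tori. Lemma~\ref{lemPower} is an
equivariant form of a decomposition used in torus-based cryptography \cite{vD}.
Such decompositions ordinarily give only stable rationality. Our torus splits
birationally into factors $T_U$ which cannot be treated one at a time. The
rationality of their twisted forms for $|U|\geqslant3$ is a case of
Voskresenskii's conjecture that stably rational tori are rational
(see \cite{FG,FHY}). Moreover the factor attached to the primes $2$ and $3$,
with its full symmetry group, is the torus of $G_2$, which is not Cayley by a
theorem of Iskovskikh (see \cite[\S9]{LPR}). The main step,
Proposition~\ref{propCancel}, shows that the product of the factors is Cayley
nevertheless: the small factors supply the variables that stabilize the large
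ones.

\section{Notations and preparatory facts}

Let $p_1<\dots<p_r$ be the prime divisors of $n$, and let $H_i$ be the subgroup
of $\Z_n$ of order $p_i$. Let $\e$ be a primitive $n$-th root of unity, and put
$K=\Q(\e)$ and $k'=k(\e)$. For $\alpha=(\alpha_0,\dots,\alpha_{n-1})\in\Z^n$ we
write $\alpha(t)=\sum\alpha_jt^j$ and $|\alpha|=\alpha(1)$. We need three
lattices:
$$
\G=\{\alpha;\ \alpha(\e)=0\},\qquad \mathcal Z=\{\alpha;\ |\alpha|=0\},\qquad
\LL=\G\cap\mathcal Z.
$$
The following theorem is due to R\'edei, de Bruijn and Schoenberg; see
\cite{LL} or \cite[Theorem 3.8]{MN}.

\begin{theorem}\label{thRBS}
The group $\G$ is generated by the indicator vectors of the cosets of
$H_1,\dots,H_r$ in $\Z_n$.
\end{theorem}

The space $\LL\otimes\Q$ is the ideal of $\Q[t]/(t^n-1)$ generated by
$(t-1)\Phi_n(t)$, where $\Phi_n$ is the cyclotomic polynomial. The cyclic shift
acts on it as multiplication by $t$. Therefore:

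\begin{lemma}\label{lemEig}
The lattice $\LL$ has rank $|J|$. The eigenvalues of the cyclic shift on it are
the numbers $\e^j$, $j\in J$, and they are simple.
\end{lemma}

In the rest of this section $F$ is a field of any characteristic containing a
primitive $n$-th root of unity $\e$. Following \cite{MN}, we use the coordinates
$u_j=\sum_i\e^{ij}x_i$ and the $F$-automorphism $\tau(x_i)=\e^ix_i$ of $F(X)$.
Writing $u^\alpha=\prod u_j^{\alpha_j}$, we have
$$
\tau(u_j)=u_{j+1},\qquad d(u_j)=\e^{-j}u_j,\qquad
d(u^\alpha)=\alpha(\e^{-1})u^\alpha .
$$
For a subgroup $M\subseteq\Z^n$, let $F(M)$ be the field generated over $F$ by
the $u^\alpha$ with $\alpha\in M$. The subscript $0$ will denote homogeneous
functions of degree zero, so that $F(X)_0=F(\mathcal Z)$.

\begin{lemma}\label{lemDiag}
Let $\delta$ be an $F$-derivation of $F(t_1,\dots,t_s)$ such that every
$\delta(t_i)/t_i$ lies in $F$. Then its field of constants is generated over $F$
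by the Laurent monomials that it annihilates.
\end{lemma}

\begin{proof}
Let $P/Q$ be a nonzero constant, with $P,Q$ coprime polynomials. Then
$\delta P=cP$ and $\delta Q=cQ$ for a polynomial $c$, and $c\in F$ since
$\delta$ does not raise degrees. Monomials are eigenvectors of $\delta$, so all
the monomials of $P$ and $Q$ have eigenvalue $c$. Divide $P$ and $Q$ by one of
them.
\end{proof}

In characteristic zero the conditions $\alpha(\e^{-1})=0$ and $\alpha(\e)=0$ are
equivalent, and we recover from \cite[\S2]{MN} the equalities
\begin{equation}\label{eqConst}
k'(X)^d=k'(\G),\qquad k'(X)_0^d=k'(\LL).
\end{equation}

The next lemma replaces the map $@$ of \cite[\S5]{MN} by an embedding. Let $z$
be a new variable, and put $d(z)=0$ and $\tau(z)=\e^{-1}z$.

\begin{lemma}\label{lemXY}
The substitution $y_j=zx_{j+1}/x_j$ identifies $F(Y)$ with the fixed field of
$\tau$ in $F(X)_0(z)$. Under this identification $v=z^n$, $\Delta=zd$, and
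$$
F(Y)^\Delta=F(L)(z)^\tau,\quad\text{where}\quad
L=\{\alpha\in\mathcal Z;\ \alpha(\e^{-1})=0\text{ in }F\}.
$$
\end{lemma}

\begin{proof}
The field $F(X)_0(z)$ has transcendence degree $n$. It is generated by the
elements $y_j$ and by $z$, and $z^n=y_0\cdots y_{n-1}$. So the $y_j$ are
algebraically independent, and $F(X)_0(z)$ has degree at most $n$ over $F(Y)$.
The automorphism $\tau$ has order $n$ and fixes each $y_j$, which gives the
first assertion. Next,
$$
zd(y_j)=z^2\,\frac{x_{j+1}}{x_j}
\Big(\frac{x_{j+2}}{x_{j+1}}-\frac{x_{j+1}}{x_j}\Big)=y_j(y_{j+1}-y_j).
$$
Finally, Lemma~\ref{lemDiag}, applied to the variables
$u_1/u_0,\dots,u_{n-1}/u_0,z$, shows that the constants of $d$ in $F(X)_0(z)$
form the field $F(L)(z)$.
\end{proof}

\section{Tori of functions on a product}\label{secTori}

All tori in this section and the next are split over $\Q$, and all maps are
defined over $\Q$. We describe them on $\overline\Q$-points; in characteristic
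zero a bijective homomorphism of tori is an isomorphism. If a finite group acts
on two varieties $G$ and $G'$, then $G\sim G'$ means that there is an
equivariant birational isomorphism between them. A torus $G$ on which the group
acts by automorphisms is \emph{Cayley} if $G\sim\Lie G$.

Let $\Sigma$ be a finite nonempty set. If $G\sim G'$, then
$G^\Sigma\sim G'^\Sigma$, also when the factors are permuted. The torus
$\Gm^\Sigma/\Gm$ is Cayley for $\Sym(\Sigma)$, by means of
\begin{equation}\label{eqCayley}
\xi\longmapsto \frac{\xi}{\text{arithmetic mean of }\xi}-1 .
\end{equation}

Let $I=\{1,\dots,r\}$, let $\Omega_i$ be a set with $p_i$ elements, and put
$$
\Omega=\Omega_1\times\dots\times\Omega_r,\qquad
\Gamma=\Sym(\Omega_1)\times\dots\times\Sym(\Omega_r).
$$
In this section equivariance refers to $\Gamma$. We abbreviate $U\cup\{i\}$ and
$U\smallsetminus\{i\}$ to $U+i$ and $U-i$, and we put $p_U=\prod_{i\in U}p_i$.

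Let $R=\Gm^\Omega$ be the torus of functions $\Omega\to\Gm$. For $U\subseteq I$,
let $R_U$ be the subtorus of functions depending only on the coordinates in $U$.
Thus $C=R_\emptyset$ is the torus of constant functions. For $U\neq\emptyset$,
let $A_U$ be the subtorus generated by the $R_{U-i}$, $i\in U$, and let
$$
\pi_U:R_U\longrightarrow T_U=R_U/A_U
$$
be the projection. We have $\Lie R=\Q^\Omega=\bigoplus_{U\subseteq I}V_U$, where
$V_U$ consists of the functions that depend only on the coordinates in $U$ and
have sum zero along each of these coordinates. Then
$\Lie R_U=\bigoplus_{U'\subseteq U}V_{U'}$ and $\Lie T_U\cong V_U$.

For $\xi\in R$, let $\nu_i(\xi)$ be the function obtained by taking the product
of $\xi$ along the $i$-th coordinate, and let $\mu_i(\xi)$ be the one obtained
by taking the arithmetic mean. Put $\theta_i(\xi)=\xi^{p_i}/\nu_i(\xi)$. The
maps $\nu_i$ and $\theta_i$ are equivariant endomorphisms of $R$. They all
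commute with each other and preserve every $R_U$. The definitions give
\begin{equation}\label{eqRules}
\begin{gathered}
\nu_i(R_U)\subseteq R_{U-i},\qquad \nu_i(\theta_i(\xi))=1,\qquad
\theta_i(R_U)=1\quad\text{if } i\notin U,\\
\pi_U(\theta_i(\xi))=\pi_U(\xi)^{p_i}\quad\text{if } i\in U,\ \xi\in R_U.
\end{gathered}
\end{equation}
We write $\theta_U$ for the composite of the $\theta_i$ with $i\in U$; for
$U=\emptyset$ this is the identity.

\begin{lemma}\label{lemSection}
The projection $\pi_U$ has an equivariant rational section.
\end{lemma}

\begin{proof}
For $i\in U$, define an equivariant rational map $s_i:R_U\dashrightarrow R_U$ by
$$
s_i(\xi)=\frac{\theta_{U-i}(\xi)}{\mu_i\big(\theta_{U-i}(\xi)\big)} .
$$
It is regular at $\xi=1$. Let $a\in R_{U-j}$ with $j\in U$. If $j\neq i$, then
$\theta_{U-i}(a)=1$. If $j=i$, then $\theta_{U-i}(a)$ does not depend on the
$i$-th coordinate, so it factors out of the mean. In both cases
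$s_i(a\xi)=s_i(\xi)$. Hence $s_i$ descends to a rational map on $T_U$.

The denominator of $s_i(\xi)$ lies in $R_{U-i}$, so \eqref{eqRules} gives
$\pi_U(s_i(\xi))=\pi_U(\xi)^{p_{U-i}}$. The integers $p_{U-i}$, $i\in U$, have
greatest common divisor $1$. Choose $c_i\in\Z$ with $\sum c_ip_{U-i}=1$. The
pointwise product $\prod s_i^{c_i}$ is the required section.
\end{proof}

\begin{lemma}\label{lemSplit}
Let $\lambda:R_U\to G$ and $\kappa:G\to T_U$ be equivariant homomorphisms of
tori with $\kappa\circ\lambda=\pi_U$. Then $\ker\kappa$ is a torus and
$G\sim\ker\kappa\times T_U$.
\end{lemma}

\begin{proof}
Let $s$ be the section from Lemma~\ref{lemSection}, and let $T^\circ$ be its
domain of definition. The map $(g,t)\mapsto g\cdot\lambda(s(t))$ is an
equivariant isomorphism of $\ker\kappa\times T^\circ$ onto the open subset
$\kappa^{-1}(T^\circ)$ of $G$. This subset is irreducible, so $\ker\kappa$ is
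connected.
\end{proof}

\begin{lemma}\label{lemPower}
If $U\neq\emptyset$ and $i\notin U$, then $T_U^{\Omega_i}\sim T_U\times T_{U+i}$.
\end{lemma}

\begin{proof}
We have $R_{U+i}=R_U^{\Omega_i}$ and $A_{U+i}=R_U\cdot A_U^{\Omega_i}$. So
$\pi_{U+i}$ factors as $R_{U+i}\to T_U^{\Omega_i}\to T_{U+i}$, and the kernel of
the second map is the diagonal copy of $T_U$. Apply Lemma~\ref{lemSplit}.
\end{proof}

A \emph{complex} is a nonempty family $\D$ of subsets of $I$ that is closed
under taking subsets. Let $R_\D$ be the subtorus generated by the $R_U$,
$U\in\D$, and put
$$
P_\D=\prod_{\emptyset\neq U\in\D}T_U,\qquad
V_\D=\bigoplus_{\emptyset\neq U\in\D}V_U\cong\Lie P_\D .
$$

\begin{proposition}\label{propCancel}
For every complex $\D$ we have $P_\D\sim V_\D$.
\end{proposition}

\begin{proof}
We use induction on $|\D|$, the case $\D=\{\emptyset\}$ being trivial. Choose
$i$ with $\{i\}\in\D$, and consider the two smaller complexes
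$$
\D'=\{U\in\D;\ i\notin U\},\qquad \EE=\{U\in\D';\ U+i\in\D\}.
$$
Let $Q$ be the product of the $T_{U+i}$ over the nonempty $U\in\EE$, and let
$V'$ be the sum of the $V_U$ over $U\in\D'\smallsetminus\EE$. Then
$$
P_\D=T_{\{i\}}\times P_{\D'}\times Q,\qquad V_{\D'}=V'\oplus V_\EE .
$$
Apply the induction hypothesis to $\D'$, and then to $\EE$ in the opposite
direction:
$$
P_{\D'}\sim V'\times V_\EE\sim V'\times P_\EE .
$$
By Lemma~\ref{lemPower} and the induction hypothesis for $\EE$ once more,
$$
P_\EE\times Q\sim P_\EE^{\Omega_i}\sim V_\EE^{\Omega_i}.
$$
Also $T_{\{i\}}\sim V_{\{i\}}$ by \eqref{eqCayley}. Hence
$P_\D\sim V_{\{i\}}\oplus V'\oplus V_\EE^{\Omega_i}$. This representation is
$V_\D$, because $V_U^{\Omega_i}\cong V_U\oplus V_{U+i}$ for $i\notin U$.
\end{proof}

\begin{lemma}\label{lemFilt}
For every complex $\D$ we have $R_\D/C\sim P_\D$.
\end{lemma}

\begin{proof}
Again we use induction on $|\D|$. Let $U\neq\emptyset$ be a maximal member of
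$\D$, and let $\D'=\D\smallsetminus\{U\}$. Clearly
$A_U\subseteq R_U\cap R_{\D'}$. Giving fixed values to the coordinates outside
$U$ defines a homomorphism $R\to R_U$. It is the identity on $R_U$, and it sends
$R_{U'}$ into $R_{U'\cap U}\subseteq A_U$ for each $U'\in\D'$. So
$R_U\cap R_{\D'}=A_U$, and the inclusion $R_U\subseteq R_\D$ induces an
equivariant isomorphism $T_U\cong R_\D/R_{\D'}$. Lemma~\ref{lemSplit} now gives
$R_\D/C\sim(R_{\D'}/C)\times T_U$.
\end{proof}

\section{Linearization of the torus of vanishing sums}

We keep the notations of Section~\ref{secTori}, and put
$$
N=\bigcap_{i\in I}\ker\nu_i,\qquad W=R/N,\qquad S=R/NC.
$$
Let $\partial$ be the complex of all proper subsets of $I$. Since $\Lie N=V_I$,
we have $\Lie W\cong V_\emptyset\oplus V_\partial$ and $\Lie S\cong V_\partial$.

\begin{proposition}\label{propS}
The torus $S$ is Cayley for $\Gamma$.
\end{proposition}

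\begin{proof}
If $r=1$, then $S$ is trivial. Let $r\geqslant2$. By
Proposition~\ref{propCancel} it suffices to prove that $S\sim P_\partial$. The
map $\pi_{I-i}\circ\nu_i$ is trivial on $N$ and on $C$, so it induces an
equivariant homomorphism $\kappa_i:S\to T_{I-i}$.

\smallskip
{\bf Step 1.} {\it For each $i$ there is an equivariant homomorphism
$\lambda_i:R_{I-i}\to S$ such that $\kappa_i\circ\lambda_i=\pi_{I-i}$, and
$\kappa_j\circ\lambda_i$ is trivial for $j\neq i$.}

\smallskip
Let $\lambda':R_{I-i}\to S$ be induced by the inclusion, and let
$\xi\in R_{I-i}$. Then $\kappa_i(\lambda'(\xi))=\pi_{I-i}(\xi)^{p_i}$. For
$j\neq i$ we have $\nu_j(\xi)\in R_{I-i-j}\subseteq A_{I-j}$, so
$\kappa_j(\lambda'(\xi))=1$.

For $\omega\in\Omega_i$, let $\xi_\omega\in R$ be equal to $\theta_{I-i}(\xi)$
at the points with $i$-th coordinate $\omega$, and to $1$ elsewhere. By
\eqref{eqRules},
$$
\nu_i(\xi_\omega)=\theta_{I-i}(\xi),\qquad \nu_j(\xi_\omega)=1\quad(j\neq i).
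$$
So the class of $\xi_\omega$ modulo $N$ does not depend on $\omega$, and
$\xi\mapsto\xi_\omega$ induces an equivariant homomorphism
$\lambda'':R_{I-i}\to S$. It satisfies
$\kappa_i(\lambda''(\xi))=\pi_{I-i}(\xi)^{p_{I-i}}$ and
$\kappa_j(\lambda''(\xi))=1$ for $j\neq i$. Choose integers $a,b$ with
$ap_i+bp_{I-i}=1$, and put $\lambda_i(\xi)=\lambda'(\xi)^a\lambda''(\xi)^b$.

\smallskip
{\bf Step 2.} {\it The group $G=\bigcap_i\ker\kappa_i$ is a torus, and
$S\sim G\times\prod_iT_{I-i}$.}

\smallskip
Put $G_0=S$ and $G_i=G_{i-1}\cap\ker\kappa_i$. By Step 1, $\lambda_i$ takes its
values in $G_{i-1}$. Lemma~\ref{lemSplit} shows, successively for $i=1,\dots,r$,
that $G_i$ is a torus and that $G_{i-1}\sim G_i\times T_{I-i}$.

\smallskip
{\bf Step 3.} {\it Let $\B$ be the complex of subsets of $I$ with at most $r-2$
elements. Then $G\cong R_\B/C$.}

\smallskip
If $U\in\B$, then $\nu_i(R_U)\subseteq R_{U-i}\subseteq A_{I-i}$ for every $i$.
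So the natural map $R_\B/C\to S$ takes its values in $G$. By Step 2, both
$R_\B/C$ and $G$ are tori of dimension $\dim V_\B$. It remains to prove
injectivity. As $C\subseteq R_\B$, it is enough to show that $R_\B\cap N=1$.

Let $\xi\in R_\B\cap N$ and $i\in I$. Every $U\in\B$ omits an element of $I-i$,
so $\theta_{I-i}(\xi)=1$ by \eqref{eqRules}. On the other hand
$\theta_{I-i}(\xi)=\xi^{p_{I-i}}$, because $\xi\in N$. The integers $p_{I-i}$
have greatest common divisor $1$, so $\xi=1$.

\smallskip
Steps 2 and 3 and Lemma~\ref{lemFilt} give
$S\sim P_\B\times\prod_iT_{I-i}=P_\partial$.
\end{proof}

Let $\Aff(\Z_n)$ be the group of maps $j\mapsto aj+b$ with $a\in\Z_n^*$ and
$b\in\Z_n$. It acts on $\Q(u_0,\dots,u_{n-1})$ by permuting the variables. By
Theorem~\ref{thRBS} it preserves the subfield $\Q(\LL)$.

\begin{theorem}\label{thLin}
The torus $S_n$ with character lattice $\LL$ is Cayley for $\Aff(\Z_n)$.
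Consequently there is an $\Aff(\Z_n)$-stable $\Q$-subspace $V\subset\Q(\LL)$,
isomorphic to $\LL\otimes\Q$ as a representation, which generates $\Q(\LL)$ as a
field.
\end{theorem}

\begin{proof}
Take $\Omega_i=H_i$. Let $H=H_1\oplus\dots\oplus H_r$ and $\Sigma=\Z_n/H$. After
choosing a representative of each coset of $H$, we identify $\Z_n$ with
$\Sigma\times\Omega$. An affine map permutes the cosets, and between two cosets
it has the form $(h_i)_i\mapsto(ah_i+b_i)_i$ with $b_i\in H_i$. So $\Aff(\Z_n)$
acts through the wreath product $\Gamma^\Sigma\rtimes\Sym(\Sigma)$. We prove the
Cayley property for this larger group.

The torus with coordinates $u_0,\dots,u_{n-1}$ is $R^\Sigma$. Its subgroup
$N^\Sigma$ is defined by the equations $u^\alpha=1$, where $\alpha$ runs through
the indicator vectors of the cosets of $H_1,\dots,H_r$. By Theorem~\ref{thRBS},
the character lattice of $W^\Sigma$ is $\G$. Hence $S_n=W^\Sigma/C$, where $C$
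acts diagonally.

Define a rational function $w$ on $W$ and an integer $e$ as follows. If $r=1$,
let $w=\nu_1$ and $e=p_1$. If $r\geqslant2$, choose integers $c_i$ with
$\sum c_ip_i=1$, and let
$$
w(\xi)=\prod_{i\in I}\Big(\sum_{\omega\in\Omega}\nu_i(\xi)(\omega)\Big)^{c_i},
\qquad e=1.
$$
Then $w$ is $\Gamma$-invariant, and $w(c\xi)=c^ew(\xi)$ for $c\in C$. Together
with the projection onto $S$, it defines an equivariant birational map
$W\dashrightarrow\Gm\times S$. Indeed, for $r=1$ this map is an isomorphism. For
$r\geqslant2$ the fibres of $W\to S$ are the $C$-orbits, and $w$ takes every
nonzero value exactly once on a general orbit.

Under this map, $c\in C$ acts on $\Gm\times S$ by $(t,s)\mapsto(c^et,s)$. Taking
the $\Sigma$-th power and passing to $C$-invariant functions, we obtain
$$
S_n\sim(\Gm^\Sigma/\Gm)\times S^\Sigma
\sim(\Q^\Sigma/\Q)\oplus V_\partial^\Sigma\cong\Lie S_n ,
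$$
by \eqref{eqCayley} and Proposition~\ref{propS}. For $V$ we take the pull-back
of the space of linear forms on $\Lie S_n$. That space is $\LL\otimes\Q$.
\end{proof}

\section{Rational constants of $d$}

\begin{theorem}\label{thd}
There exist functions $g_j\in\Q(X)_0$, $j\in J$, with $\tau(g_j)=\e^jg_j$, and a
homogeneous function $h\in\Q(X)$, with the following property. For every field
$k$ of characteristic zero, the $n-\varphi(n)$ elements $h$ and $g_j$ are
algebraically independent over $k$, and
$$
k(X)_0^d=k(g_j;\ j\in J),\qquad k(X)^d=k(h,\ g_j;\ j\in J).
$$
\end{theorem}

\begin{proof}
For $a\in\Z_n^*$, let $\sigma_a$ be the automorphism of $K(X)$ that fixes the
$x_i$ and sends $\e$ to $\e^a$. These automorphisms form the Galois group of
$K(X)$ over $\Q(X)$, and
$$
\sigma_a(u_j)=u_{aj},\qquad \sigma_a\tau=\tau^a\sigma_a .
$$
So on the subfield $\Q(u_0,\dots,u_{n-1})$ of $K(X)$, the maps $\tau$ and
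$\sigma_a$ induce the action of $\Aff(\Z_n)$. This subfield is linearly disjoint
from $K$. If $V$ is the space from Theorem~\ref{thLin}, its $K$-span $KV$ is
therefore isomorphic to $K\otimes V$, and it is stable under $\tau$ and all
$\sigma_a$.

By Lemma~\ref{lemEig}, $KV$ is a direct sum of lines $\ell_j$, $j\in J$, where
$\ell_j$ is the eigenspace of $\tau$ for the eigenvalue $\e^j$. If $g\in\ell_j$,
then
$$
\tau^a(\sigma_ag)=\sigma_a(\tau g)=\e^{aj}\sigma_ag .
$$
As $a$ is invertible modulo $n$, this gives $\sigma_ag\in\ell_j$. Take
$g\neq0$. By the linear independence of the automorphisms of $K$, there is
$c\in K$ such that $g_j=\sum_a\sigma_a(cg)$ is nonzero. Then
$g_j\in\ell_j\cap\Q(X)$.

The $g_j$ form a basis of $KV$. Hence, by \eqref{eqConst},
$$
k'(g_j;\ j\in J)=k'(\LL)=k'(X)_0^d .
$$
This field has transcendence degree $|J|$, so the $g_j$ are algebraically
independent over $k'$.

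Now put $h_i=\sum_{j\in\Z_n}\prod_{l\in H_i}u_{j+l}$. This is a nonzero constant
of $d$, homogeneous of degree $p_i$. It is fixed by all $\sigma_a$, so it lies
in $\Q[X]$. Let $h$ be a product of integer powers of the $h_i$ of degree
$e=\gcd(p_1,\dots,p_r)$. For $\alpha\in\G$, Theorem~\ref{thRBS} shows that $e$
divides $|\alpha|$, and then $u^\alpha h^{-|\alpha|/e}\in k'(X)_0^d$. So
$k'(X)^d=k'(h,\ g_j;\ j\in J)$ by \eqref{eqConst}. Since $h$ has nonzero degree,
it is transcendental over $k'(X)_0$.

All the generators are defined over $\Q$. Taking invariants of the Galois group
of $k'/k$, we obtain the two equalities over $k$.
\end{proof}

\section{Rational constants of $\Delta$}

\begin{theorem}\label{thDelta}
Let $g_j$, $j\in J$, be as in Theorem~\ref{thd}, and put $f_j=z^jg_j$. Then
$f_j$ belongs to $\Q(Y)$ and is homogeneous of degree $j$. For every field $k$
of characteristic zero, the elements $v$ and $f_j$ are algebraically independent
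over $k$, and
$$
k(Y)^\Delta=k(v,\ f_j;\ j\in J).
$$
\end{theorem}

\begin{proof}
We have $\tau(f_j)=f_j$, so $f_j\in K(Y)$ by Lemma~\ref{lemXY}. Extend
$\sigma_a$ by $\sigma_a(z)=z$. Then $\sigma_a$ fixes all the $y_i$ and $f_j$, so
$f_j\in\Q(Y)$. Replacing $z$ by $tz$ multiplies every $y_i$ by $t$ and $f_j$ by
$t^j$. Hence $f_j$ is homogeneous of degree $j$.

By Theorem~\ref{thd},
$$
k'(\LL)(z)=k'(z,\ g_j;\ j\in J)=k'(z,\ f_j;\ j\in J),
$$
and the elements $z$ and $f_j$ are algebraically independent over $k'$. The
automorphism $\tau$ fixes the $f_j$ and multiplies $z$ by $\e^{-1}$. So its fixed
field is generated by the $f_j$ and by $z^n=v$. By Lemma~\ref{lemXY} this fixed
field is $k'(Y)^\Delta$. Taking invariants of the Galois group of $k'/k$
completes the proof.
\end{proof}

For $n=12$, $30$ and $105$, the field $k(Y)^\Delta$ is thus a field of rational
functions in $8$, $22$ and $57$ variables. The proof is constructive, and we
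give the result in the first of these cases.

\begin{example}\label{ex12}
Let $n=12$, so that $J=\{2,3,4,6,8,9,10\}$. For $i\in\Z_{12}$ put
\begin{gather*}
a_i=u_iu_{i+6},\qquad b_i=u_iu_{i+4}u_{i+8},\\
A_i=a_i+a_{i+2}+a_{i+4},\qquad B_i=b_i+b_{i+2},\qquad w_i=B_i/A_i .
\end{gather*}
In Theorems~\ref{thd} and~\ref{thDelta} one may take $h=w_0+w_1$,
$g_6=(w_0-w_1)/(w_0+w_1)$, and
$$
g_j=\sum_{i\in\Z_{12}}\e^{-ij}\frac{a_i}{A_i}\quad(j=2,4,8,10),\qquad
g_j=\sum_{i\in\Z_{12}}\e^{-ij}\frac{b_i}{B_i}\quad(j=3,9).
$$
Indeed, $A_i$, $B_i$ and $w_i$ depend only on the parity of $i$. The functions
$h$ and $g_j$ are fixed by all $\sigma_a$, and $\tau(g_j)=\e^jg_j$. By Fourier
inversion, the field $K(g)$ generated by the $g_j$ contains all $a_i/A_i$, all
$b_i/B_i$, and $w_1/w_0$. The relation $a_ia_{i+2}a_{i+4}=b_ib_{i+2}$ then shows
that it contains $A_i^3/B_i^2=A_i/w_i^2$. So $K(g,h)$ contains all $a_i$ and
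$b_i$, and it equals $K(\mathcal G_{12})$ by Theorem~\ref{thRBS}. As $h$ has
degree $1$, the functions of degree zero in this field form $K(g)$.
\end{example}

\section{Two negative results}

It is natural to ask whether the generators of Theorem~\ref{thDelta} are part of
a birational system of coordinates on the whole space.

\begin{theorem}\label{thRel}
The field $k(Y)$ is purely transcendental over $k(Y)^\Delta$ if and only if $n$
is prime.
\end{theorem}

\begin{proof}
If $n$ is prime, then $k(Y)^\Delta=k(v)$ and $k(Y)=k(v)(y_1,\dots,y_{n-1})$.

Let $n$ be composite, and suppose that $k(Y)=k(Y)^\Delta(t_1,\dots,t_s)$ with
$t_1,\dots,t_s$ algebraically independent over $k(Y)^\Delta$. By
Theorem~\ref{thDelta} the same holds over $k'$, so we may assume that $\e\in k$.
Adjoining $z$, we get
$$
k(X)_0(z)=k(\LL)(z,t_1,\dots,t_s),
$$
where $z,t_1,\dots,t_s$ are algebraically independent over $k(\LL)$, and $\tau$
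fixes the $t_i$. Put $p=p_1$, and define integers $c_i$, $i\in\Z_n$, by
$$
\sum_ic_it^i=\Big(\sum_{l\in H_1}t^l\Big)\prod_{i=2}^r\big(1-t^{n/p_i}\big)
\quad\text{in }\Z[t]/(t^n-1).
$$
The $2^{r-1}p$ monomials in the expansion are distinct, and $2^{r-1}p<n$. So
$c_0=1$, and $c_j=0$ for some $j$. The function $i\mapsto c_i$ is constant on
the cosets of $H_1$, and it has sum zero on every coset of $H_2,\dots,H_r$. By
Theorem~\ref{thRBS}, the linear form $\chi(\alpha)=\frac1p\sum c_i\alpha_i$
takes integer values on $\LL$.

Give a finite sum $\sum_{\alpha\in\LL}P_\alpha u^\alpha$, with
$P_\alpha\in k(z,t_1,\dots,t_s)$, the value
$\min\{\chi(\alpha);\ P_\alpha\neq0\}$. This defines a valuation of $k(X)_0(z)$
with integer values, and it is invariant under $\rho=\tau^{n/p}$. Consider
$$
\prod_{l\in H_1}\frac{u_l}{u_{j+l}}=\prod_{i=0}^{p-1}\rho^i\Big(\frac{u_0}{u_j}\Big).
$$
The left side is a monomial with exponent in $\LL$, and its value is
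$c_0-c_j=1$. The value of the right side is divisible by $p$. This is a
contradiction.
\end{proof}

The Main Theorem also needs the hypothesis on the characteristic. The
obstruction is the one found by Swan \cite{Sw} for Noether's problem. We use the
following criterion \cite[Theorem 1.6]{EM}, \cite[\S1]{Len}. Let $E/E_0$ be a
finite Galois extension with group $\Pi$, and let $M$ be a $\Pi$-lattice. If
$E(M)^\Pi$ is purely transcendental over $E_0$, then there is an exact sequence
$0\to M\to P_1\to P_2\to0$, where each $P_i$ is a lattice with a basis permuted
by $\Pi$.

\begin{theorem}\label{thSwan}
Let $n$ be prime, and let $F$ be a field of characteristic $q>0$ containing a
primitive $n$-th root of unity. Then $F(Y)^\Delta$ is purely transcendental over
$F(v)$ if and only if the prime ideals above $q$ in $O=\Z[t]/(\Phi_n)$ are
principal. This condition fails for $n=23$ and $F=\mathbb F_{47}$.
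\end{theorem}

\begin{proof}
Let $\Pi=\langle\tau\rangle$. Multiplication by $t-1$ is an isomorphism of
$\Pi$-lattices $O\to\mathcal Z$. Under it, the lattice $L$ of Lemma~\ref{lemXY}
corresponds to the kernel $\mathfrak q$ of the map $O\to F$,
$t\mapsto\e^{-1}$. This is a prime ideal above $q$, and all such ideals are
conjugate. We have $F(Y)^\Delta=F(z)(L)^\Pi$ and $F(Y)=F(z)(\mathcal Z)^\Pi$.

If $\mathfrak q$ is principal, then $L\cong\mathcal Z$. So $F(Y)^\Delta$ is
isomorphic over $F(v)$ to $F(Y)=F(v)(y_1,\dots,y_{n-1})$.

Conversely, suppose that $F(Y)^\Delta$ is purely transcendental over $F(v)$, and
take a sequence $0\to L\to P_1\to P_2\to0$ as in the criterion. The ring
$O'=O[1/n]$ is a direct factor of $\Z[1/n][\Pi]$, so it is flat over $\Z[\Pi]$.
Each $P_i$ is a sum of copies of $\Z$ and $\Z[\Pi]$, so $P_i\otimes_{\Z[\Pi]}O'$
is free. Hence the ideal $\mathfrak qO'$ is stably free, and therefore
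principal. The only prime of $O$ above $n$ is the principal ideal $(t-1)$. It
follows that $\mathfrak q$ is principal.

For $n=23$, the field $\mathbb F_{47}$ contains the $23$-rd roots of unity and
$\mathfrak q$ has norm $47$. The relative norm of a generator of $\mathfrak q$
would be an integer of $\Q(\sqrt{-23})$ of norm $47$. But the equation
$a^2+23b^2=188$ has no integer solution.
\end{proof}

Theorem~\ref{thSwan} concerns systems of generators that contain $v$. We do not
know whether, for $n=23$, the field $\mathbb F_{47}(Y)^\Delta$ is purely
transcendental over $\mathbb F_{47}$.

\begin{thebibliography}{99}

\bibitem{vD} M. van Dijk, R. Granger, D. Page, K. Rubin, A. Silverberg, M. Stam,
D. Woodruff, \emph{Practical cryptography in high dimensional tori}, in:
EUROCRYPT 2005, Lecture Notes in Comput. Sci. 3494, 234--250.

\bibitem{EM} S. Endo, T. Miyata, \emph{Invariants of finite abelian groups},
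J. Math. Soc. Japan 25 (1973), 7--26.

\bibitem{FG} M. Florence, M. van Garrel, \emph{A constructive approach to a
conjecture by Voskresenskii}, Selecta Math. 23 (2017).

\bibitem{FHY} M. Florence, A. Hoshi, A. Yamasaki, \emph{Rationality problem for
norm one tori of tensor products of \'etale algebras and Hasse norm principle},
arXiv:2605.17427.

\bibitem{Kl} A. A. Klyachko, \emph{On the rationality of tori with cyclic
splitting field} (Russian), in: Arithmetic and Geometry of Varieties, Kuibyshev,
1988, 73--78.

\bibitem{LL} T. Y. Lam, K. H. Leung, \emph{On vanishing sums of roots of unity},
J. Algebra 224 (2000), 91--109.

\bibitem{LPR} N. Lemire, V. L. Popov, Z. Reichstein, \emph{Cayley groups},
J. Amer. Math. Soc. 19 (2006), 921--967.

\bibitem{Len} H. W. Lenstra, Jr., \emph{Rational functions invariant under a
finite abelian group}, Invent. Math. 25 (1974), 299--325.

\bibitem{MN} J. Moulin Ollagnier, A. Nowicki, \emph{Constants of cyclotomic
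derivations}, J. Algebra 394 (2013), 92--119. Statement numbers refer to
arXiv:1301.6251.

\bibitem{MN2} J. Moulin Ollagnier, A. Nowicki, \emph{Rational constants of
cyclotomic derivations}, in: Analytic and Algebraic Geometry 2, \L\'od\'z
University Press, 2017, 97--121.

\bibitem{Sw} R. G. Swan, \emph{Invariant rational functions and a problem of
Steenrod}, Invent. Math. 7 (1969), 148--158.

\bibitem{Zol} H. \.Zo\l\c{a}dek, \emph{Multi-dimensional Jouanolou system},
J. Reine Angew. Math. 556 (2003), 47--78.

\end{thebibliography}

\end{document}
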